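\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nar}{\mathcal{N}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\cs}[1]{|#1|_{\mathrm{c}}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\foamC}{\mathbf{NFoam}}

\title{A short proof that infinite multi-colored braids categorify projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Willis proved that every positive color-complete semi-infinite braid has a limiting $\sln$ Khovanov-Rozansky complex, homotopy equivalent to that of the infinite full twist. We give a short proof, for all colorings and ground rings. We cut the braid into blocks, each of which raises homological degree by at least one on a certain ideal of webs. Both the existence of the limit and its independence of the braid follow formally.
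\end{abstract}

\section{Introduction}

Highest weight projectors, beginning with the Jones-Wenzl projector, can be categorified by infinite twists. This was discovered by Rozansky \cite{Roz} for $\mathfrak{sl}_2$, and extended by Cautis \cite{Cau} to $\sln$ with strands colored by arbitrary exterior powers. When all strands have the same color, the twist can be replaced by any positive semi-infinite braid that uses every generator infinitely often, by work of Islambouli and Willis \cite{IW} and of Abel and Willis \cite{AW}.

For arbitrary colors, Willis introduced \emph{color-complete} braids. Roughly, these are the braids that turn into the infinite twist when one deletes suitable subwords, each having the same colors at its top as at its bottom. He proved the following result, whose precise form is Theorem \ref{thm:main} below.

\begin{theorem}[\cite{Wil} Theorem 1.2]\label{thm:intro}
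A positive color-complete semi-infinite braid has a limiting Khovanov-Rozansky complex, and this complex is the categorified highest weight projector for its coloring.
\end{theorem}

The only earlier proof we know is the one in \cite{Wil}, which follows the plan of \cite{IW,AW}. It first treats the infinite twist, and then builds a compatible family of maps from initial segments of the braid to initial segments of the twist. Their cones are expanded as nested multicones over all resolutions of the deleted subwords. Degrees are then estimated by weighing the number of non-identity resolutions against the number of full twists left uninterrupted.

The purpose of this paper is to give a proof that needs none of these steps. Call a web \emph{narrow} if it passes through a coloring of smaller color size than its ends. Say that a braid has \emph{depth} at least $r$ if its product with any narrow web can be built from narrow webs in homological degrees $\geq r$. We make three observations.
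\begin{enumerate}
\item Lower bounds on depth add when braids are stacked.
\item The half twist has depth at least one.
\item Depth at least one survives the insertion of a color-preserving positive subword.
\end{enumerate}
Hence the depth of a color-complete braid tends to infinity along its initial segments. This shows at once that the limit $Q$ exists and that it annihilates narrow webs. For any two such limits we then get $Q\simeq Q\otimes P\simeq P$. The infinite twist needs no separate treatment.

Sections \ref{sec:hom} and \ref{sec:foam} collect background. Section \ref{sec:proof} contains the proof. Its only outside inputs are the local moves for colored crossings and Tits' word property for the symmetric group. As in \cite{Wil}, Cautis' theorem then identifies the common limit as a categorified projector. Section \ref{sec:cor} records some consequences, including a rate of convergence.

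\subsection{Acknowledgments}
Several ingredients are borrowed. Gaining homological degree by pulling webs through twists goes back to \cite{Roz,Cau,AW}. Color size is taken from \cite{Wil}. Lemma \ref{lem:pure} is a version of \cite[Proposition 4.3]{Wil}, and we keep Willis' induction on crossings. For its two-strand case we replace the argument of \cite{Wil}, credited there to Hogancamp, by a computation with the familiar crossing change map (compare \cite{GHMN,HRW}). Comparing two projectors through their product is the uniqueness argument of Cooper and Krushkal \cite[\S3]{CK}. Our contribution is the block-by-block use of depth, which replaces the global estimate.

\section{Homological algebra background}\label{sec:hom}

We work in the homotopy category of bounded below complexes over an idempotent complete additive category. Differentials raise degree by one, as does the shift $\h$.

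In an exact triangle $A\to B\to C\to$ we call $B$ an \emph{extension} of $A$ and $C$. It is equivalent to a complex with terms $A^i\oplus C^i$. The \emph{fiber} of $f\colon A\to B$ is the shifted cone that fits into an exact triangle $\Fib(f)\to A\to B\to$. For a termwise split surjection the fiber is the kernel, and for a termwise split injection it is $\h$ applied to the cokernel. By the octahedral axiom, $\Fib(g\circ f)$ is an extension of $\Fib(f)$ and $\Fib(g)$.

Let $\K^d$ be the class of complexes equivalent to one that vanishes in degrees less than $d$. It is closed under extensions, and also under direct summands. Indeed, suppose that $A$ is a summand of a member of $\K^d$, with lowest term $A^j$ and $j<d$. The projection $A\to\h^jA^j$ factors through that member, so it is null-homotopic. Thus $A^j\to A^{j+1}$ is split injective, and we can cancel $A^j$ and repeat (compare \cite[Lemma 3.5]{Wil}).

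\begin{definition}\label{def:limit}
A sequence of complexes $X_k$ \emph{tends to zero} if, for each $d$, we have $X_k\in\K^d$ for all large $k$. An inverse system of maps $f_k\colon A_{k+1}\to A_k$ is \emph{Cauchy} if $\Fib(f_k)$ tends to zero. A \emph{limit} of the system is a complex $A$ with maps $\tilde f_k\colon A\to A_k$ such that $f_k\circ\tilde f_{k+1}=\tilde f_k$ and $\Fib(\tilde f_k)$ tends to zero.
\end{definition}

These are Rozansky's notions, which are also the ones used in \cite{Wil}.

\begin{lemma}[\cite{Roz} \S3]\label{lem:roz}
(a) A Cauchy system has a limit. (b) A complex that lies in every $\K^d$ is contractible.
\end{lemma}
\begin{proof}
(a) Choose $X_k\simeq\Fib(f_k)$ whose lowest degrees tend to infinity. Inductively replace $A_{k+1}$ by an equivalent complex with terms $A_k^i\oplus X_k^i$, so that $f_k$ becomes the projection. The system is now eventually constant in each degree, and we take its termwise limit.

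(b) For $d\geq1$ choose a homotopy $s_d$ such that the chain map $e_d=1-(\partial s_d+s_d\partial)$ vanishes below degree $d$. The sum $s=\sum_{d\geq1}s_de_{d-1}\cdots e_1$ is finite in each degree, and $\partial s+s\partial=\sum_{d\geq1}(1-e_d)e_{d-1}\cdots e_1=1$.
\end{proof}

\section{Colored $\mathfrak{sl}(N)$ link homology background}\label{sec:foam}

We use the foam $2$-category $\foamC$ of Queffelec and Rose \cite{QR} over any commutative ground ring, and pass to its idempotent completion. A \emph{coloring} is a finite sequence in $\{0,\dots,N\}$. A \emph{web} is an upward oriented planar graph built from vertices that merge edges colored $a$ and $b$ into an edge colored $a+b$, or split such an edge in two. A web with a color larger than $N$ is zero. We write $\q$ for the quantum grading shift and $\q^*$ for an unspecified power of it.

We use the same symbol for a diagram $D$ and its complex $C_N(D)$. The product $AB$ is the tensor product given by stacking $A$ on top of $B$, and $I$ is the identity web. Multiplication by a fixed complex preserves exact triangles, shifts and summands, and $\K^d\K^e\subset\K^{d+e}$.

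A positive crossing $\tau$ between colors $a\leq b$, in either order, and the negative crossing $\bar\tau$ with the same boundary have the complexes
\begin{equation}\label{eq:crossing}
\tau=\bigl(\underline{W_0}\to\q W_1\to\cdots\to\q^aW_a\bigr),\qquad
\bar\tau=\bigl(\q^{-a}W_a\to\cdots\to\q^{-1}W_1\to\underline{W_0}\bigr),
\end{equation}
where the underlined terms are in degree zero. Here $W_p$ is a ladder with two rungs, and between the rungs its uprights are colored $a-p$ and $b+p$. If $a=b$ then $W_0=I$. Our $\tau$ is normalized as in \cite{AW,Wil}, where the negative crossing is $\h^a\q^a\bar\tau$.

We need the following local moves from \cite[\S4]{QR}. The shifts in this normalization are recorded in \cite[\S\S2.1--2.2]{AW}. For a diagram $D$ with only positive crossings, let $w(D)$ be the sum, over its crossings, of the smaller of the two colors.
\begin{itemize}
\item[(R)] Braid relations between positive words give homotopy equivalences. If $\tau'$ is the positive crossing that fits on top of $\tau$ and $\bar\tau$, then $\tau'\bar\tau\simeq I$.
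\item[(F)] Let $D$ and $D'$ be diagrams of webs with only positive crossings. Suppose they differ by a \emph{fork slide}, which moves a vertex over or under a strand, or by a \emph{fork twist}, which removes a crossing between the two legs of a vertex. Then $D\simeq\h^{w(D)-w(D')}\q^*D'$.
\end{itemize}

The \emph{color size} of a coloring $\mu$ is $\cs{\mu}=\sum_{i<j}\min(\mu_i,\mu_j)$. The \emph{half twist} $\Delta$ is the positive braid in which every two strands cross exactly once, so $w(\Delta)=\cs\mu$ when it is colored by $\mu$. The \emph{full twist} on $n$ strands is the word $\FT=(\sigma_1\cdots\sigma_{n-1})^n$, which equals $\Delta^2$ as a braid.

\section{Proving Theorem \ref{thm:intro}}\label{sec:proof}

Fix a coloring $\gamma$ of length $n\geq2$. Unless stated otherwise, the top and bottom colorings of all braids, webs and complexes are permutations of $\gamma$. Statements about products refer to those that are defined.

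\subsection{Narrow webs and depth}

\begin{definition}\label{def:narrow}
A web is \emph{narrow} if it factors as $UV$ through a coloring $\mu$ of length $n$ with $\cs\mu<\cs\gamma$. Let $\Nar^d$ be the smallest class of complexes that is closed under homotopy equivalence, extensions and summands, and contains $0$ and all $\h^j\q^*W$ with $W$ narrow and $j\geq d$.
\end{definition}

Thus $\Nar^d\subset\K^d$ and $\h\Nar^d=\Nar^{d+1}$. Any bounded complex of narrow webs in degrees $\geq d$ lies in $\Nar^d$, since it is an iterated extension of its terms.

\begin{definition}
A complex $A$ has \emph{depth at least $r$} if $AW$ and $WA$ lie in $\Nar^r$ for all narrow webs $W$. A map $f\colon A\to B$ is a \emph{reduction} if $\Fib(f)\in\Nar^1$. We write $A\red B$ if such a map exists.
\end{definition}

\begin{lemma}\label{lem:depth}\leavevmode
\begin{itemize}
\item[(a)] If $A$ has depth at least $r$, then multiplication by $A$ on either side sends $\Nar^d$ into $\Nar^{d+r}$. If also $B$ has depth at least $s$, then $AB$ has depth at least $r+s$.
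\item[(b)] Webs and positive braids have depth at least $0$.
\item[(c)] Reductions are closed under composition, and under multiplication by positive braids.
\item[(d)] If $A\red B$ and $B$ has depth at least $1$, then so does $A$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim of (a) holds on the generators of $\Nar^d$, and multiplication preserves extensions and summands. The second claim follows from the first. For (b), the product of a narrow web with any web is narrow, and a positive braid is a bounded complex of webs in degrees $\geq0$. Part (c) follows from the octahedral axiom, (a) and (b).

For (d), let $X\in\Nar^1$ be the fiber and let $W$ be narrow. Then $AW$ is an extension of $XW$ and $BW$. The first lies in $\Nar^1$ by (a) and (b), and the second by hypothesis. The same argument applies to $WA$.
\end{proof}

\subsection{The half twist}

\begin{lemma}\label{lem:twist}
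Let $W=UV$ be a narrow web factoring through $\mu$, and put $p=\cs\gamma-\cs\mu\geq1$. Then $\Delta W$ and $W\Delta$ lie in $\Nar^p$. In particular, $\Delta$ and $\FT$ have depth at least $1$.
\end{lemma}
\begin{proof}
Let $Y$ be a web with arbitrary top coloring $\alpha$ and bottom coloring $\nu$, and let $Y^\flat$ be its reflection in a vertical line. We claim that
\begin{equation}\label{eq:slide}
\Delta Y\simeq\h^{\cs\alpha-\cs\nu}\q^*\,Y^\flat\Delta .
\end{equation}
The claim is compatible with products, so we may assume that $Y$ has a single vertex, with $k$ strands at one end and $k+1$ at the other. The half twist on $k+1$ strands is obtained from the one on $k$ strands by doubling any chosen strand and adding a crossing between the two copies, at either end. Start from the side of \eqref{eq:slide} with the larger half twist. Take the two copies to be the legs of the vertex, and put the extra crossing next to the vertex. A fork twist removes this crossing, and $k-1$ fork slides carry the vertex to the far end. The result is the diagram on the other side of \eqref{eq:slide}, and (F) gives the shift.

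Applying \eqref{eq:slide} to $U$ and to $V^\flat$ gives
\[\Delta W\simeq\h^p\q^*\,U^\flat\Delta V,\qquad W\Delta\simeq\h^p\q^*\,U\Delta V^\flat.\]
Both $U^\flat\Delta V$ and $U\Delta V^\flat$ are bounded complexes in degrees $\geq0$ whose webs all pass through $\mu$.
\end{proof}

\subsection{Color-pure braids}

A colored braid is \emph{color-pure} if its top and bottom colorings agree.

\begin{lemma}\label{lem:pure}
Every positive color-pure braid word $\beta$ satisfies $\beta\red I$.
\end{lemma}
\begin{proof}
First consider two strands with colors $a\leq b$. The ladder $W_p$ of \eqref{eq:crossing} passes through a coloring of size $a-p$, so it is narrow for $p\geq1$. Hence the projection $\tau\to W_0$ is a reduction. If $a=b$, this says that $\tau\red I$. For any $a\leq b$, this projection and the inclusion $W_0\to\bar\tau$ give maps
\[\tau'\tau\longrightarrow\tau'W_0\longrightarrow\tau'\bar\tau\simeq I.\]
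The first is a reduction by Lemma \ref{lem:depth}(c). The fiber of the second is an iterated extension of the complexes $\h^{1-p}\q^{-p}\tau'W_p$ for $1\leq p\leq a$. These lie in $\Nar^1$ by Lemma \ref{lem:twist}, because $\tau'$ is the half twist on two strands. Therefore $\tau'\tau\red I$.

These reductions remain reductions when vertical strands are added on either side. Indeed, a narrow web on two strands passes through the colors $a-p$ and $b+p$ for some $p\geq1$. It stays narrow because, by concavity,
\[\min(a-p,c)+\min(b+p,c)\leq\min(a,c)+\min(b,c)\]
for each added color $c$.

Now induct on the length of $\beta$, the empty word being trivial. If two strands of equal color cross, delete that crossing. Otherwise the strands of each color keep their order, so color-purity forces the permutation of $\beta$ to be trivial. A nonempty word for the trivial permutation is not reduced. By Tits' word property \cite[Theorem 3.3.1]{BB}, braid relations turn a non-reduced word into one containing some $\sigma_i^2$, and we delete this square. In both cases, the two-strand reductions and Lemma \ref{lem:depth}(c) give $\beta\red\beta'$ for a shorter positive color-pure word $\beta'$.
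\end{proof}

\subsection{Color-complete semi-infinite braid words}

Let $\B=\sigma_{i_1}\sigma_{i_2}\cdots$ be a positive semi-infinite word, colored by $\gamma$ at the top, and let $\B_m$ consist of its first $m$ letters. A \emph{purity sequence} is an infinite sequence $0=m_0<m_1<\cdots$ such that every $\B_{m_\ell}$ is color-pure. Given one, write $\B_{m_{\ell+1}}=\B_{m_\ell}\beta_\ell$. Choose any reductions $\epsilon_\ell\colon\beta_\ell\to I$, which exist by Lemma \ref{lem:pure}. We obtain the inverse system
\begin{equation}\label{eq:system}
I=\B_{m_0}\xleftarrow{\ g_0\ }\B_{m_1}\xleftarrow{\ g_1\ }\B_{m_2}\xleftarrow{\ g_2\ }\cdots,\qquad g_\ell=\mathrm{id}\otimes\epsilon_\ell.
\end{equation}
The system of \cite{Wil} is of this form. There the purity sequence is the maximal one, and $\epsilon_\ell$ is by definition a quotient map whose kernel is a summand of a bounded complex of narrow ladders in positive degrees.

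\begin{definition}[\cite{Wil} Definition 4.16]
The word $\B$ is \emph{color-complete} if it has a purity sequence, and if deleting some family of disjoint finite color-pure subwords leaves a word that differs from $\FT^\infty=\FT\FT\cdots$ by finitely many braid moves.
\end{definition}

\begin{lemma}\label{lem:blocks}
If $\B$ is color-complete, then for each $r$ the word $\B_m$ has depth at least $r$ for all large $m$.
\end{lemma}
\begin{proof}
Finitely many braid moves affect only an initial segment, so the word left after the deletions ends in $\FT\FT\cdots$. For each of these copies of $\FT$, call the subword of $\B$ running from its first letter to its last a \emph{block}. The blocks are disjoint, and each is a copy of $\FT$ with finitely many color-pure words inserted. By Lemmas \ref{lem:pure} and \ref{lem:depth}(c), each block has a reduction to $\FT$. By Lemmas \ref{lem:twist} and \ref{lem:depth}(d), it has depth at least $1$. By Lemma \ref{lem:depth}(a) and (b), $\B_m$ has depth at least $r$ once it contains $r$ blocks.
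\end{proof}

\subsection{The main result}

\begin{theorem}[\cite{Wil} Theorems 4.13 and 4.17]\label{thm:main}
Let $\B$ be a positive semi-infinite braid word that is color-complete for $\gamma$. For any purity sequence and any choice of reductions, the system \eqref{eq:system} is Cauchy. Up to homotopy equivalence, its limit depends only on $\gamma$. In particular, it is equivalent to the limit $P_{n,(\gamma)}$ for the infinite full twist.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:blocks} and \ref{lem:depth}(a) show that
\begin{equation}\label{eq:zero}
\B_{m_\ell}X\ \text{ and }\ X\B_{m_\ell}\ \text{ tend to zero, uniformly in }X\in\Nar^1.
\end{equation}
Since $\Fib(g_\ell)\simeq\B_{m_\ell}\Fib(\epsilon_\ell)$, the system is Cauchy. By Lemma \ref{lem:roz}(a) it has a limit $Q$, with maps $\tilde g_\ell\colon Q\to\B_{m_\ell}$ whose fibers $E_\ell$ tend to zero. As $Q$ is an extension of $E_\ell$ and $\B_{m_\ell}$ for every $\ell$, we have $Q\in\K^0$.

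Let $X\in\Nar^1$. Then $QX$ is an extension of $E_\ell X$ and $\B_{m_\ell}X$, both of which tend to zero. So $QX$ lies in every $\K^d$, and likewise $XQ$. By Lemma \ref{lem:roz}(b),
\begin{equation}\label{eq:kill}
QX\simeq0\simeq XQ\qquad\text{for all }X\in\Nar^1.
\end{equation}

Now let $P$ be a limit obtained in the same way from any color-complete word, such as $\FT^\infty$. It too lies in $\K^0$ and satisfies \eqref{eq:kill}. The map $\tilde g_0\colon Q\to I$ is the composite of $\tilde g_\ell$ and the reduction $g_0\circ\cdots\circ g_{\ell-1}$, whose fiber we call $X_\ell$. Hence $\Fib(\tilde g_0)P$ is an extension of $E_\ell P$, which tends to zero, and $X_\ell P\simeq0$. It is therefore contractible, and $\tilde g_0\otimes\mathrm{id}\colon QP\to P$ is a homotopy equivalence. The same argument, applied to the map $P\to I$ multiplied on the left by $Q$, gives $QP\simeq Q$. Thus $Q\simeq P$.
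\end{proof}

A semi-infinite braid is a word up to finitely many braid moves, and a positive one is color-complete when its positive representatives are. All of these representatives have limit $P_{n,(\gamma)}$, which proves Theorem \ref{thm:intro}.

\begin{remark}
Over $\mathbb{C}$, Cautis \cite[\S2.3]{Cau} constructs a map $\FT\to I$ for which the limit of the powers $\FT^k$ categorifies the projection of $\bigotimes_i\bigwedge^{\gamma_i}\mathbb{C}_q^N$ onto its highest weight summand. (See \cite[\S4.3]{Wil} for this formulation in $\foamC$.) His map is a reduction, so his limit is $P_{n,(\gamma)}$. Indeed, fix a reduction $\epsilon\colon\FT\to I$. Any map $\FT\to I$ vanishes on $\Fib(\epsilon)\in\K^1$, so it is $\epsilon$ followed by a degree zero endomorphism of $I$, that is, by a scalar. For Cautis' map the scalar is nonzero because his limit is nonzero.
\end{remark}

\begin{remark}
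We allowed summands only in order to include the maps used in \cite{Wil}. If they are dropped from Definition \ref{def:narrow}, the same proofs work in $\foamC$ without idempotent completion.
\end{remark}

\section{Further corollaries}\label{sec:cor}

Color-completeness entered the proof only through Lemma \ref{lem:blocks}. So Theorem \ref{thm:main} holds for every positive word that has a purity sequence and whose initial segments have unbounded depth. For example, it suffices to have infinitely many disjoint subwords that can each be turned into $\Delta$ by braid relations and deletions of color-pure subwords. Depth also measures how well a finite braid approximates the projector.

\begin{corollary}
Put $P=P_{n,(\gamma)}$, and let $\beta$ be a positive braid colored by $\gamma$ at both ends. Then $PP\simeq P$ and $\beta P\simeq P\simeq P\beta$. If $\beta$ has depth at least $r\geq0$, there is a map $P\to\beta$ whose fiber lies in $\K^{r+1}$.
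\end{corollary}
\begin{proof}
The first claim is the case $Q=P$ of the proof above. The second follows from Lemma \ref{lem:pure} and \eqref{eq:kill}. For the third, apply Theorem \ref{thm:main} to $\B=\beta\FT^\infty$, with a purity sequence such that $\B_{m_j}=\beta$ for some $j$. For $\ell\geq j$ we have $\Fib(g_\ell)\in\Nar^{r+1}$, and for large $\ell$ we have $\Fib(\tilde g_\ell)\in\K^{r+1}$. So the fiber of $\tilde g_j=g_j\circ\cdots\circ g_{\ell-1}\circ\tilde g_\ell$ lies in $\K^{r+1}$.
\end{proof}

\end{document}
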